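\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\Prob{\mathbb{P}}
\def\B{\mathcal{B}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\title{Strong Divergence of Lagrange Interpolation for Arbitrary Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faber's theorem gives, for any array of nodes, a continuous function with unbounded interpolation
polynomials. It does not exclude that every function has a convergent subsequence of interpolants.
We exclude this.

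For every array and every concave modulus of continuity $\omega$ we find a function in $H^\omega$
whose interpolation error is at least of order $\omega(1/n)\log n$ for \emph{all} large $n$, on
every interval. The order is best possible. In particular, there is a continuous function for which
every subsequence of the interpolants is unbounded at each point of a residual set. We obtain the
sharp uniform estimate for arbitrary polynomial projections as well, even when $o(n)$ extra degrees
are allowed. We also prove the conjecture of Boche and Pohl that approximations of the Hilbert
transform generated by sampling series diverge strongly.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial interpolation is one of the oldest ways to recover a function from its samples. Given an
array of nodes
\[
-1\le x_{1,n}<\dots<x_{n,n}\le 1,\qquad n\in\N,
\]
one forms the polynomial $L_nf$ of degree less than $n$ that agrees with $f$ on the $n$th row. No
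array makes this procedure converge for all continuous functions. This paper asks whether it can be
saved by choosing the degrees after seeing the function. We prove three theorems.
Theorem~\ref{thm:lagrange}, the main result, shows that it cannot, whatever the nodes.
Theorem~\ref{thm:proj} treats general polynomial projections, and Theorem~\ref{thm:hilbert} treats
the computation of the Hilbert transform from samples.

We first fix some notation. We write $\T=\R/2\pi\Z$, $e_\xi(x)=e^{i\xi x}$, and $\|\cdot\|$ for the
maximum norm. The spaces $C[-1,1]$ and $C(\T)$ consist of real functions, and operators on them are
extended to complex functions by linearity. A \emph{modulus} is a continuous, concave, nondecreasing
function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, normalized by $\omega(1)=1$. Thus $\omega(t)/t$
is nonincreasing and $\omega(t)\ge\min(t,1)$. The class $H^\omega$ consists of the functions with
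$|f(x)-f(y)|\le\omega(|x-y|)$. Positive constants $c,C$ may change from line to line.

The subject begins with the following theorem.

\begin{theorem}[Faber~\cite{Fab}]
For every array there exists $f\in C[-1,1]$ such that
$\limsup_{n\to\infty}\|L_nf\|=+\infty$.
\end{theorem}

Much later work has enlarged the set on which divergence takes place. Bernstein~\cite{Ber} obtained
unboundedness at a point, and Erd\H{o}s and V\'ertesi~\cite{EV} obtained it almost everywhere.
Privalov~\cite{Pri} obtained divergence on a set of second category for a function in $H^\omega$
whenever $\limsup\omega(1/n)\log n>0$. Recently Tao~\cite{Tao} proved the sharp lower bound
$\frac2\pi\log n-O(1)$ for the Lebesgue constant on every fixed interval. The divergence in all these
results is along some subsequence, and nothing is asserted about the other indices. This leaves two
questions.

\begin{itemize}
\item[Q1)] Is there an array such that for every continuous $f$ some subsequence $\{L_{n_l}f\}$,
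which may depend on $f$, is uniformly bounded?
\item[Q2)] If not, is there an array such that for every continuous $f$ some subsequence is at least
bounded at each point of some interval?
\end{itemize}

Questions of this kind have been answered for particular procedures. For the Chebyshev nodes and
certain points $x_0$, Erd\H{o}s~\cite{Erd} found a continuous $f$ with $|L_nf(x_0)|\to\infty$.
Menshov~\cite{Men} constructed a continuous function for which every subsequence of the Fourier sums
diverges somewhere, and Oskolkov~\cite{Osk} proved this in $H^\omega$ with the exact order
$\omega(1/n)\log n$. Boche and Farrell~\cite{BF} proved that the Shannon series of a function in
$\mathcal{PW}^1_\pi$ can tend to infinity in norm, and called this \emph{strong} divergence. Boche
and M\"onich~\cite{BM} found its speed and asked for general techniques for proving it. The procedures
in these papers have explicit kernels, and the one array treated is that of Chebyshev. To our
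knowledge, Q1) and Q2) have remained open for arbitrary nodes.

Our construction shares a feature with that of~\cite{BF}. A plateau in frequency has bounded norm, yet it produces
a harmonic sum for every index in a whole range. One can therefore add plateaus whose ranges cover
all large integers. In~\cite{BF} the signs of the kernel are known, so all contributions can be made
positive. For arbitrary nodes this is not available. Instead we give the plateaus random positions
and random coefficients, and we rule out cancellation with a lower bound for a determinant.

Section~\ref{sec:lagrange} answers Q1) and Q2) in the negative. The lemma on which the answer rests
is proved in Section~\ref{sec:random} and is applied to projections in Section~\ref{sec:proj}.
Section~\ref{sec:hilbert} concerns the Hilbert transform.

\section{Strong Divergence for Lagrange Interpolation}\label{sec:lagrange}

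\begin{theorem}\label{thm:lagrange}
For every array of nodes and every modulus $\omega$ there exists $f\in H^\omega$ such that
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\frac{\max_{x\in I}|f(x)-L_nf(x)|}{\omega(1/n)\log n}>0
\quad\text{for every interval } I=[a,b]\subset[-1,1],\ a<b.
\end{equation}
Moreover, there is a random $f\in H^\omega$ with $\|f\|\le1$ such that, for each fixed
$g\in C[-1,1]$, the function $g+f$ almost surely satisfies~\eqref{eq:main}.
\end{theorem}

We discuss the theorem and its consequences before giving the proof. The order cannot be improved,
because for the Chebyshev nodes
\begin{equation}\label{eq:cheb}
\|f-L_nf\|\le C\omega(1/n)\log n\qquad\text{for all } f\in H^\omega .
\end{equation}
The theorem is also out of reach of the known general principles. Ball's plank theorem yields strong
divergence for operators $T_n$ with $\sum\|T_n\|^{-1}<\infty$, see~\cite{MV}, but here the norms may
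be as small as $\log n$. A direct category argument cannot work either. The functions with
$\|f-L_nf\|<1$ for infinitely many $n$ form a $G_\delta$ set that contains all polynomials, so the
strongly divergent functions form a meager set.

\begin{corollary}\label{cor:strong}
Let an array and positive numbers $\epsilon_n\to0$ be given. There exists $f\in C[-1,1]$ such that,
for every interval $I$,
\[
\lim_{n\to\infty}\frac{\max_{x\in I}|L_nf(x)|}{\epsilon_n\log n}=+\infty
\qquad\text{and}\qquad \lim_{n\to\infty}\max_{x\in I}|L_nf(x)|=+\infty .
\]
For every subsequence $\{n_l\}$, the set of $x$ with $\sup_l|L_{n_l}f(x)|=+\infty$ is a dense
$G_\delta$. The functions with these properties form a prevalent set in the sense of~\cite{HSY}.
\end{corollary}

\begin{proof}
Choose $\omega$ with $\omega(1/n)/(\epsilon_n+1/\log n)\to\infty$. Then~\eqref{eq:main} gives both
limits. The sets $\{x:\sup_l|L_{n_l}f(x)|\le M\}$ are closed and contain no interval, so Baire's
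theorem applies. The law of the random function in Theorem~\ref{thm:lagrange} has compact support
and gives full measure to every translate of the Borel set defined by the two limits. This is
prevalence.
\end{proof}

Combining~\eqref{eq:main} with~\eqref{eq:cheb} also determines exactly how much smoothness an
adaptive choice of degrees requires.

\begin{corollary}
There is an array such that every $f\in H^\omega$ is the uniform limit of a subsequence of
$\{L_nf\}$ if and only if $\liminf_{n\to\infty}\omega(1/n)\log n=0$.
\end{corollary}

\begin{remark}
The dense $G_\delta$ in Corollary~\ref{cor:strong} need not have positive measure. For the Chebyshev
nodes $L_nf\to f$ in $L^2$ for all continuous $f$~\cite{ET}, so some subsequence converges almost
everywhere.
\end{remark}

We now introduce the building blocks. They are Fej\'er's polynomials, cut off with a smooth version
of the plateau used in~\cite{BF}. Fix an even function $w\in C^\infty(\R)$ that is nonincreasing on
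$[0,\infty)$, equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Let $N=2^k$. Call $(D,\nu)$
\emph{admissible} for $N$ if $D$ is a power of two with $N^{0.9}\le D\le2^{-10}N$, and $\nu$ is a
multiple of $D$ in $[2N,4N]$. For such a pair set
\[
a(u)=\frac{w(u/N)-w(u/D)}{u}\quad(u>0),\qquad
\psi^\pm(z)=\pm\sum_{j\ge1}a(j)e^{i(\nu\pm j)z},\qquad \psi=\psi^++\psi^- .
\]
The frequencies of $\psi^-$ lie in $(0,\nu-D)$ and those of $\psi^+$ lie in $(\nu+D,6N)$. Since
$a\ge0$ and $a(u)=1/u$ on $[2D,N]$, the number $\gamma=\psi^+(0)=\sum_j a(j)$ satisfies
\begin{equation}\label{eq:gamma}
\max\left(4,\tfrac12\log(N/D)\right)\le\gamma\le1+\log 2N .
\end{equation}
For $r=0,1,2$, real $|x|\le\pi$, and complex $z$ with $|\re z|\le\pi$ and $|\im z|\le1$, we have
\begin{gather}
|\psi^{(r)}(x)|\le CN^r,\qquad |(\psi^\pm)^{(r)}(x)|\le CN^r(D|x|)^{-20},\label{eq:decay}\\
|\psi^-(z)|\le C(D|z|)^{-20}e^{(\nu-D)|\im z|}.\label{eq:complex}
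\end{gather}
Indeed, $\psi(x)=2ie^{i\nu x}\sum a(j)\sin jx$, and $\sum_j w(j/M)j^{-1}\sin jx$ is a convex
combination of the uniformly bounded partial sums of $\sum j^{-1}\sin jx$. With Bernstein's
inequality this gives the first estimate. For the other two, multiply by $(1-e^{\pm iz})^{20}$,
whose modulus is at least $c|z|^{20}$. This replaces the coefficients $(\nu\pm j)^ra(j)$ by their
differences of order $20$. The function $(\nu\pm u)^ra(u)$ is supported in $[D,2N]$ and its
twentieth derivative is $O(N^ru^{-21})$, so these differences have absolute sum $O(N^rD^{-20})$.

Given a point $x_*$, we put
\[
J_k=[x_*+N^{-1/2},\,x_*+1.4N^{-1/2}],\qquad h=N^{-0.7}.
\]
The intervals $J_k$ are pairwise disjoint. The next definition describes the error operator of a
method whose cutoff frequency near $x_*$ falls in the gap between $\psi^-$ and $\psi^+$.

\begin{definition}\label{def:adapted}
A bounded linear operator $E:C(\T)\to C(J_k)$ is \emph{adapted} to $(N,D,\nu)$ if $(D,\nu)$ is
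admissible and, whenever $s+[-h,h]$ and $s'+[-h,h]$ lie in $J_k$, there is an entire function $R$
with
\begin{itemize}
\item[i)] $|R(t)|\le N^{10}e^{-D|\im t|/4}$ for $|t|\le h$, $\im t\le0$;
\item[ii)] $\big|E[\psi(\cdot-s-t)](s'+t)-\psi^+(s'-s)-R(t)\big|\le1/N$ for $t\in[-h,h]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:key}
There are absolute constants $C_0$ and $N_0$ such that for every $x_*$ and every modulus $\omega$
there is a random function $F\in C(\T)$ with the following properties.
\begin{itemize}
\item[i)] We always have $\|F\|\le C_0$ and $F/C_0\in H^\omega$. At distance at least $1/2$ from
$x_*$, the function $F$ is twice continuously differentiable and $|F''|\le C_0$.
\item[ii)] If $N\ge N_0$, $E$ is adapted to $(N,D,\nu)$ and $G\in C(J_k)$, then
\[
\Prob\left(\max_{J_k}|EF+G|\le\frac{\omega(1/N)\log(N/D)}{256}\right)\le\frac{2}{N^{3}}.
\]
\end{itemize}
\end{lemma}

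\begin{proof}[Proof of Theorem~\ref{thm:lagrange}]
We first fix one interval $I=[x_*-2\delta,x_*+2\delta]\subset[-1,1]$. Constants may depend on $I$,
and $n$ is large in terms of $I$. Write $E_nG=G-L_nG$ and
\[
q(z)=\prod_{l=1}^n(z-x_{l,n}),\qquad A=\max_I|q|\le2^n,\qquad d(z)=\operatorname{dist}(z,[-1,1]).
\]
Call $n$ \emph{regular} if
\begin{equation}\label{eq:regular}
|q(z)|\ge An^{-6}\qquad\text{whenever } d(z)\ge1/n .
\end{equation}

\emph{Step 1: irregular indices.} Suppose that~\eqref{eq:regular} fails at $z$. Then $d(z)<2$,
because $|q(z)|\ge d(z)^n$. For $G_z(x)=1/(z-x)$ we have
\[
E_nG_z(x)=\frac{q(x)}{q(z)(z-x)},
\]
and this has modulus at least $n^6/4$ at a point of $I$ where $|q|=A$. Hence one of
$n^{-2}\re G_z$ and $n^{-2}\im G_z$, which we call $g_n$, satisfies $\|g_n\|\le1$, $\|g_n'\|\le1$
and $\max_I|E_ng_n|\ge n^4/8$. For all other $n$ set $g_n=0$. Let
$F_0=\sum_n\alpha_nn^{-2}g_n$, where the $\alpha_n$ are independent and uniform on $[-1,1]$.
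Conditioning on all coefficients except $\alpha_n$, we find that for irregular $n$ and every
continuous $g$,
\begin{equation}\label{eq:irregular}
\Prob\left(\max_I|E_n(g+F_0)|\le\log n\right)\le8n^{-2}\log n .
\end{equation}

\emph{Step 2: the local frequency of the nodes.} Let $n$ be regular and put $\rho=n^{-1/5}$. We
claim that there is a number $\sigma\in[cn,Cn]$ such that, for $z=x+iy$ with $|x-x_*|\le\rho$ and
$|y|\le\rho$,
\begin{align}
|q(z)|&\le CAe^{(\sigma+Cn\rho)|y|},\label{eq:upper}\\
|q(z)|&\ge cAn^{-6}e^{(\sigma-Cn\rho)|y|}\qquad\text{if } |y|\ge1/n.\label{eq:lower}
\end{align}
Local exponential behavior of this kind is established in~\cite{Tao} when the Lebesgue function is
small on $I$. We prove the form that we need.

Let $v(s)=\log(|q(s+i/n)|/A)$ for $s\in\R$. By~\eqref{eq:regular}, $v\ge-6\log n$, and
$v(s)\ge n\log2$ for $|s|\ge5$. The Bernstein--Walsh inequality states that
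$|q(z)|\le A|\zeta+\sqrt{\zeta^2-1}|^n$, where $\zeta=(z-x_*)/2\delta$ and the branch has modulus at
least one. It gives $v(s)\le C$ for $|s-x_*|\le\delta$, and $v(s)\le Cn\log(2+|s|)$ for all $s$.
Therefore
\[
\sigma:=\frac1\pi\int_{|s-x_*|>\delta}\frac{v(s)}{(s-x_*)^2}\,ds
\]
lies in $[cn,Cn]$, and the same integral with $|v|$ in place of $v$ is $O(n)$. For
$\eta=y-1/n>0$, the Poisson formula, applied to each factor of $q$, gives
\[
\log\frac{|q(x+iy)|}{A}=\frac1\pi\int_\R\frac{\eta\,v(s)}{(x-s)^2+\eta^2}\,ds .
\]
The part with $|s-x_*|\le\delta$ lies between $-6\log n$ and $C$. On the remaining part
$(x-s)^2+\eta^2=(s-x_*)^2(1+O(\rho))$, so that part equals $\eta(\sigma+O(n\rho))$. This proves the
claim for $y\ge1/n$. Since $|q(x+iy)|$ is an increasing function of $|y|$, the other cases follow.

\emph{Step 3: $E_n$ is adapted for regular $n$.} Choose $N=2^k$ with $2N\le\sigma<4N$, so that
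$cn\le N\le Cn$. Let $D$ be the least power of two with $D\ge N^{0.9}$, and let $\nu$ be a multiple
of $D$ nearest to $\sigma$. For large $n$ this pair is admissible, $J_k\subset I$, and the term
$Cn\rho$ in~\eqref{eq:upper} and~\eqref{eq:lower} is at most $D/4$. Also
\[
\nu-D\le\sigma-D/2,\qquad \nu+D\ge\sigma+D/2 .
\]
We regard $E_n$ as an operator from $C(\T)$ to $C(J_k)$ by restriction, and we set
\[
R(t)=-L_n[\psi^+(\cdot-s-t)](s'+t),
\]
which is entire in $t$. We use Hermite's formula: if $G$ is entire, $\Gamma$ encircles $[-1,1]$ and
$x\notin\Gamma$, then
\begin{equation}\label{eq:hermite}
L_nG(x)=\frac1{2\pi i}\oint_\Gamma\left(1-\frac{q(x)}{q(z)}\right)\frac{G(z)}{z-x}\,dz .
\end{equation}

To check i) of Definition~\ref{def:adapted}, let $|t|\le h$, $\im t=-y\le0$ and $x=s'+t$. Let
$\Gamma$ be the boundary of $[-1-b,1+b]\times[-b,b]$, where $b=1/n$ if $y\ge2/n$ and $b=3/n$
otherwise. For $z\in\Gamma$ we have $|z-x|\ge1/n$ and
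\[
|q(x)/q(z)|\le Cn^6e^{(\sigma+D/4)y},\qquad |\psi^+(z-s-t)|\le C\gamma e^{-(\sigma+D/2)y}.
\]
The first bound follows from~\eqref{eq:regular} and~\eqref{eq:upper}. The second holds because
$\im(z-s-t)\ge y-3/n$ and the frequencies of $\psi^+$ lie between $\sigma+D/2$ and $6N$. Thus
$|R(t)|\le Cn^7\gamma e^{-Dy/4}\le N^{10}e^{-Dy/4}$.

For real $t$, the quantity to be estimated in ii) is $|E_nG(x)|$, where $G=\psi^-(\cdot-s-t)$ and
$x=s'+t\in I$. Now let $\Gamma$ be the boundary of the union of the rectangle with $b=1/n$ and the
square $[x_*-\rho,x_*+\rho]\times[-\rho,\rho]$. Since $x$ is inside $\Gamma$,
\eqref{eq:hermite} becomes
\[
E_nG(x)=\frac1{2\pi i}\oint_\Gamma\frac{q(x)}{q(z)}\,\frac{G(z)}{z-x}\,dz .
\]
On $\Gamma$ both $|z-x|$ and $|z-s-t|$ are at least $\rho/2$. By~\eqref{eq:lower} where
$|\im z|>1/n$, and by~\eqref{eq:regular} elsewhere,
$|q(x)/q(z)|\le Cn^6e^{-(\sigma-D/4)|\im z|}$. By~\eqref{eq:complex},
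$|G(z)|\le C(D\rho)^{-20}e^{(\sigma-D/2)|\im z|}$. Since $D\rho\ge cn^{0.7}$, we obtain
$|E_nG(x)|\le Cn^{6.2-14}\le1/N$. Hence $E_n$ is adapted.

\emph{Step 4: conclusion.} Let $\Phi_I=F_0+F|_{[-1,1]}$, where $F$ is given by
Lemma~\ref{lem:key} and is independent of $F_0$. For regular $n$ we have
$\omega(1/N)\log(N/D)\ge c\,\omega(1/n)\log n$, and we apply the lemma conditionally on $F_0$. For
irregular $n$ we apply~\eqref{eq:irregular} conditionally on $F$. We obtain $c_I\in(0,1]$ such that,
for every continuous $g$ and all large $n$,
\[
\Prob\left(\max_I|E_n(g+\Phi_I)|\le c_I\,\omega(1/n)\log n\right)\le Cn^{-2}\log n .
\]
By the Borel--Cantelli lemma, $g+\Phi_I$ almost surely satisfies~\eqref{eq:main} for this $I$.

There is an absolute constant $C_1$ with $\|\Phi_I\|\le C_1$ and $\Phi_I/C_1\in H^\omega$. Enumerate
the intervals with rational endpoints as $I_1,I_2,\dots$, take the $\Phi_{I_j}$ independent, and set
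$f=C_1^{-1}\sum_j2^{-j}\Phi_{I_j}$. Conditioning on all terms but the $j$th shows that $g+f$ almost
surely satisfies~\eqref{eq:main} for $I_j$. Every interval contains some $I_j$, so the theorem
follows.
\end{proof}

\section{Behavior of the Random Function}\label{sec:random}

The classical lower bound for the norm of a polynomial projection is obtained by averaging over
translations, an idea of Marcinkiewicz and Berman, see~\cite[Chapter 9]{DL}. That argument finds one
bad translate for one operator. We need a single function for all operators in a sequence, and hence
a failure probability that is summable. For this we replace the average of a number by the
logarithmic average of a $k\times k$ determinant.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Throughout, $k\ge k_0$ for a large absolute constant $k_0$, and $N_0=2^{k_0}$.

\emph{Step 1: the construction.} Let $\Omega=\{t:|t|<h,\ \im t<0\}$ and $t_0=-iN^{-0.8}$, and let
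$\mu$ be the harmonic measure of $\Omega$ at $t_0$. The semicircular part of $\partial\Omega$ has
measure
\begin{equation}\label{eq:arc}
\tfrac4\pi\arctan N^{-0.1}\le2N^{-0.1}.
\end{equation}

Consider the labels $\lambda=(D,\nu,b)$, where $(D,\nu)$ is admissible for $N$ and $1\le b\le k^3$ is
an integer. There are at most $6k^3N^{0.1}$ of them. To each label assign $k$ points
$s_{\lambda,1},\dots,s_{\lambda,k}$ of $J_k$, in such a way that all the assigned points are at
distance at least $3h$ from each other and at least $2h$ from the endpoints of $J_k$. This is
possible because $k^4N^{0.1}h=o(N^{-1/2})$.

Let $\tau_\lambda$ be distributed according to the normalized restriction of $\mu$ to $[-h,h]$, and
let $\alpha_{\lambda,j}$ and $\beta_{\lambda,j}$ be uniform on $[-1,1]$. All these variables, for all
$k$, are independent. With $\psi_\lambda$ the block belonging to $(D,\nu)$, define
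\[
F_k(x)=\sum_{\lambda,j}\Big(\alpha_{\lambda,j}\re\psi_\lambda(x-s_{\lambda,j}-\tau_\lambda)
+\beta_{\lambda,j}\im\psi_\lambda(x-s_{\lambda,j}-\tau_\lambda)\Big),\qquad
F=\sum_{k\ge k_0}\omega(2^{-k})F_k .
\]

\emph{Step 2: proof of i).} At most one center $s_{\lambda,j}+\tau_\lambda$ is closer than $h/2$ to
a given $x$, and if there is one then $x\in J_k$. Since $Dh\ge N^{0.2}$, \eqref{eq:decay} gives
\[
|F_k^{(r)}(x)|\le CN^r\left(\mathbf 1_{J_k}(x)+N^{-3}\right),\qquad r=0,1,2 .
\]
The $J_k$ are disjoint, so $\sum_k(\mathbf 1_{J_k}+2^{-3k})\le2$. Hence the series for $F$ converges
uniformly, and the bounds on $F$ and $F''$ follow. Let $|x-y|=\epsilon>0$. The terms with
$2^{-k}<\epsilon$ have sum at most $C\omega(\epsilon)$ in modulus at every point. The other terms
satisfy $2^k\omega(2^{-k})\le\omega(\epsilon)/\epsilon$, so the derivative of their sum is at most
$C\omega(\epsilon)/\epsilon$ in modulus. Thus $|F(x)-F(y)|\le C\omega(\epsilon)$.

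\emph{Step 3: a large determinant.} Let $E$ be adapted to $(N,D,\nu)$. Fix $\lambda=(D,\nu,b)$ and
write $s_j=s_{\lambda,j}$. Let $R_{lj}$ be the function of Definition~\ref{def:adapted} for $s=s_j$
and $s'=s_l$, and set
\[
M(t)=\big(\psi^+(s_l-s_j)+R_{lj}(t)\big)_{l,j=1}^k,\qquad u(t)=\frac1k\log|\det M(t)| .
\]
The function $u$ is subharmonic. On $\overline\Omega$ the entries of $M$ have modulus at most
$2N^{10}$, so $u\le\log(2kN^{10})\le8k$ there.

At $t_0$ we have $|R_{lj}(t_0)|\le N^{10}\exp(-N^{0.1}/4)$. Also $|\psi^+(s_l-s_j)|\le N^{-3}$ for
$l\ne j$, by~\eqref{eq:decay}. Hence $M(t_0)$ differs from $\gamma$ times the identity by a matrix of
norm at most one, and $u(t_0)\ge\log(\gamma/2)$.

Let $S=\{t\in[-h,h]:u(t)\ge\log(\gamma/4)\}$. Using $\log(\gamma/4)\ge0$ and~\eqref{eq:arc}, we get
\[
\log\frac\gamma2\le u(t_0)\le\int_{\partial\Omega}u\,d\mu
\le\log\frac\gamma4+8k\left(\mu(S)+2N^{-0.1}\right).
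\]
Therefore $\mu(S)\ge1/(12k)$. Call $b$ \emph{good} if $\tau_\lambda\in S$. These events are
independent for $b=1,\dots,k^3$, so the probability that no $b$ is good is at most
\begin{equation}\label{eq:nogood}
\left(1-\frac1{12k}\right)^{k^3}\le N^{-3}.
\end{equation}

\emph{Step 4: proof of ii).} Condition on all the shifts, and suppose that some $b$ is good. Take the
first one and write $\tau=\tau_\lambda$. Then $|\det M(\tau)|\ge(\gamma/4)^k$. Split each column of
$M(\tau)$ into its real and imaginary parts, and expand the determinant into $2^k$ terms. This gives
a real matrix $B$ with
\[
|\det B|\ge(\gamma/8)^k,
\]
whose $j$th column is the real or the imaginary part of the $j$th column of $M(\tau)$. Accordingly,
let $\eta_j$ be $\alpha_{\lambda,j}$ or $\beta_{\lambda,j}$, and condition on all other coefficients.
The vector $\eta$ is still uniform on $[-1,1]^k$.

Since $E$ maps real functions to real functions, Definition~\ref{def:adapted} ii) gives
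\[
\frac{(EF+G)(s_l+\tau)}{\omega(1/N)}=(B\eta)_l+y_l+\theta_l(\eta),\qquad 1\le l\le k,
\]
where $y_l$ does not depend on $\eta$ and $|\theta_l(\eta)|\le k/N\le\gamma/128$. If
$\max_{J_k}|EF+G|\le\omega(1/N)\gamma/128$, then $B\eta$ lies in a fixed cube of side $\gamma/32$.
The probability of this is at most
\[
\frac{(\gamma/32)^k}{2^k|\det B|}\le8^{-k}=N^{-3}.
\]
Together with~\eqref{eq:nogood} and~\eqref{eq:gamma}, this proves ii).
\end{proof}

\section{Strong Divergence for Polynomial Projections}\label{sec:proj}

Lozinski and Kharshiladze extended Faber's theorem from interpolation to arbitrary projections onto
polynomials, again with a limit superior, see~\cite[Chapter 9]{DL}. We now prove the strong form of
their theorem. Let $X$ be $C(\T)$ or $C[-1,1]$, and let $\Pi_n$ denote the trigonometric or algebraic
polynomials of degree at most $n$, respectively.

\begin{theorem}\label{thm:proj}
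Let $m_n$ be nonnegative integers with $m_n=o(n)$. Let $U_n:X\to\Pi_{n+m_n}$ be bounded linear
operators with $U_np=p$ for all $p\in\Pi_n$. For every modulus $\omega$ there exists $f\in H^\omega$
such that
\[
\liminf_{n\to\infty}\frac{\|f-U_nf\|}{\omega(1/n)\log\frac{n}{m_n+1}}\ge c,
\]
where $c>0$ is an absolute constant. In particular, $\lim_{n\to\infty}\|U_nf\|=+\infty$ for some
$f\in X$.
\end{theorem}

The de la Vall\'ee Poussin means $(m_n+1)^{-1}\sum_{l=n}^{n+m_n}S_l$ of the Fourier or Chebyshev sums
have norm $O(1+\log^+\frac{n}{m_n+1})$. They show that the order is sharp. They also show that
$m_n=o(n)$ is necessary, since they converge along any subsequence on which $m_n/n$ stays away from
zero. The random function used in the proof is the same for all sequences $\{U_n\}$.

\begin{proof}
For $G\in C(\T)$ define $G^\sharp\in X$ and $E_nG\in C(\T)$ as follows. If $X=C(\T)$, let
$G^\sharp=G$ and $E_nG=G-U_nG$. If $X=C[-1,1]$, let
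\[
G^\sharp(\cos\theta)=G(\theta)+G(-\theta),\qquad
E_nG(\theta)=(G^\sharp-U_nG^\sharp)(\cos\theta).
\]
In both cases $E_ne_\xi=0$ for $0\le\xi\le n$. For $\xi>n$, the function $Q_\xi=e_\xi-E_ne_\xi$ is a
trigonometric polynomial with no frequency above $n+m_n$.

Take $F$ from Lemma~\ref{lem:key} with $x_*=\pi/2$, and let
\[
G(\theta)=F(\theta)+\sum_{\xi\ge1}\xi^{-4}(\alpha_\xi\cos\xi\theta+\beta_\xi\sin\xi\theta),
\]
where the new coefficients are independent of $F$ and of each other, and uniform on $[-1,1]$. Then
$G^\sharp/C\in H^\omega$ for an absolute constant $C$. This is clear on $\T$. On $[-1,1]$, note that
$G(\theta)+G(-\theta)$ is even and has a bounded second derivative within distance $1$ of $0$ and of
$\pi$. Its derivative there is $O(|\sin\theta|)$, so $G^\sharp$ is Lipschitz for $|x|\ge\cos1$. On
the rest of the interval $\arccos$ is Lipschitz.

Let $\ell_n=\log\frac n{m_n+1}$ and choose $N=2^k$ with $2N\le n<4N$. Let $D$ be the least power of
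two that is at least $\max(N^{0.9},2m_n)$, and let $\nu$ be the least multiple of $D$ with
$\nu\ge n$. For large $n$ the pair $(D,\nu)$ is admissible and $\log(N/D)\ge\ell_n/20$. We
distinguish two cases.

Case 1. Suppose that $\|E_ne_\xi\|>N^8$ for some $0<\xi\le6N$. Then $E_n$ maps $\cos\xi\theta$ or
$\sin\xi\theta$ to a function of norm at least $N^8/2$. Conditioning on everything except the
corresponding coefficient gives $\Prob(\|E_nG\|\le\log n)\le CN^{-4}\log n$.

Case 2. Suppose that there is no such $\xi$. Since $\nu-D<n$, the operator $E_n$ annihilates all
translates of $\psi^-$. Hence
\[
E_n[\psi(\cdot-s-t)](s'+t)=\psi^+(s'-s)+R(t),\qquad
R(t)=-\sum_{j\ge1}a(j)e^{-i(\nu+j)(s+t)}Q_{\nu+j}(s'+t).
\]
The trigonometric polynomial $R$ has no frequency above $n+m_n-\nu-D\le-D/2$, and
$|R|\le\gamma(N^8+1)\le N^{10}$ on $\R$. The maximum principle in the variable $e^{-it}$ gives
$|R(t)|\le N^{10}e^{-D|\im t|/2}$ for $\im t\le0$. Thus $E_n$ is adapted, and Lemma~\ref{lem:key}
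applies.

In both cases $\Prob\big(\|E_nG\|\le\omega(1/n)\ell_n/5120\big)\le Cn^{-3}$. By the Borel--Cantelli
lemma, $f=G^\sharp/C$ almost surely has the required property. For the last assertion, choose
$\omega$ with $\omega(1/n)\ell_n\to\infty$.
\end{proof}

\section{Approximation of the Hilbert Transform from Samples}\label{sec:hilbert}

Our last result concerns methods that need not reproduce any polynomial. Let $H$ be the conjugation
operator on $\T$, and let $\B$ be the Banach space of $f\in C(\T)$ with $Hf\in C(\T)$, normed by
$\|f\|_\B=\|f\|+\|Hf\|$. Boche and Pohl~\cite{BP} studied approximations of $H$ that are generated
by a sampling series, and they conjectured that all of them diverge strongly on $\B$. They proved this
for the sampled conjugate Fej\'er means. For general methods they obtained large values on arbitrarily
long finite stretches of indices.

We prove the conjecture. The function that we start from is the analogue of the series of plateaus
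in~\cite{BF}. It does not belong to $\B$, but we shall imitate it on the sampling sets.

\begin{theorem}\label{thm:hilbert}
Let $A_N:\B\to\B$ be linear operators with $\|A_Nf-f\|\to0$ for every $f\in\B$, and let $H_N=HA_N$.
Suppose that $H_Nf$ depends only on the values of $f$ on a finite set $\Lambda_N$. Then there exists
$f\in\B$ such that
\[
\lim_{N\to\infty}\|H_Nf\|=+\infty .
\]
\end{theorem}

\begin{proof}
By the Rudin--Carleson theorem~\cite{Rud}, a continuous function on a closed null subset of the
circle extends to an element of the disc algebra with the same maximum norm. Taking real parts, for
$g\in C(\T)$ and a finite set $\Lambda$ we obtain
\begin{equation}\label{eq:extend}
g^\Lambda\in\B\quad\text{with}\quad g^\Lambda=g\text{ on }\Lambda
\quad\text{and}\quad\|g^\Lambda\|_\B\le3\|g\| .
\end{equation}
Write $g^0$ for $g$ minus its mean. For $f\in\B$, the function $(A_Nf)^0$ is determined by $H_Nf$,
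and hence by the samples of $f$. So $T_Ng=(A_Ng^{\Lambda_N})^0$ defines a bounded linear operator on
$C(\T)$ that depends only on the samples. By the Banach--Steinhaus theorem on $\B$
and~\eqref{eq:extend}, the norms of the $T_N$ on $C(\T)$ are bounded by some $K$. Since $\B$ is dense
in $C(\T)$, we have $T_Ng\to g^0$ uniformly for every $g\in C(\T)$.

Set
\[
p_r(x)=\frac1{r^2}\sum_{j\ge1}w\big(j/2^{r^3}\big)\frac{\sin jx}{j},\qquad p=\sum_{r\ge1}p_r .
\]
Then $\sum\|p_r\|<\infty$. The sine coefficients of $p$ are nonnegative and have infinite sum, so the
Fej\'er means of $Hp$ are unbounded at $0$ and $Hp\notin L^\infty$. The set
$Z_r=\{g\in C(\T):\|Hg\|_{L^\infty}\le r\}$ is closed, since $H$ is continuous on $L^2$. The compact
segment
\[
\Sigma_r=\Big\{\theta p_r+\sum_{r'>r}p_{r'}:0\le\theta\le1\Big\}
\]
does not meet $Z_r$, because its elements differ from $p$ by polynomials. Let $\delta_r>0$ be the
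distance between these two sets.

Split each $p_r$ into $M_r$ equal pieces, where $3K\|p_r\|/M_r<\delta_r/2$. List all the pieces in
order as $u_1,u_2,\dots$, and let $r(l)$ be the index of the polynomial from which $u_l$ comes. The
tail $y_l=\sum_{l'>l}u_{l'}$ has mean zero and lies in $\Sigma_{r(l)}$.

We choose indices $N_l$ and functions $v_l\in\B$ recursively. Given $b_l=v_1+\dots+v_{l-1}$, take
$N_l>N_{l-1}$ so large that
\[
\|T_N(b_l+y_l)-b_l^0-y_l\|<\delta_{r(l)}/2\qquad\text{for all } N\ge N_l .
\]
Then use~\eqref{eq:extend} to find $v_l$ that agrees with $u_l$ on $\bigcup_{N\le N_l}\Lambda_N$ and
satisfies $\|v_l\|_\B\le3\|u_l\|$. The series $f=\sum_lv_l$ converges in $\B$, and
$\|Hb_l\|\le3\sum_r\|p_r\|$.

Let $N_l\le N<N_{l+1}$. On $\Lambda_N$ we have $f=b_l+v_l+y_l$. Since
$\|T_Nv_l\|\le3K\|u_l\|<\delta_{r(l)}/2$, it follows that
$\|(T_Nf-b_l^0)-y_l\|<\delta_{r(l)}$. Thus $T_Nf-b_l^0\notin Z_{r(l)}$, and
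\[
\|H_Nf\|=\|HT_Nf\|>r(l)-3\sum_r\|p_r\| .
\]
The right side tends to infinity with $N$.
\end{proof}

We end with a question about several variables.

\begin{question}
Projections $U_n$ of $C(\T^d)$ onto the polynomials of degree at most $n$ in each variable have norm
at least $c(\log n)^d$. Is there always an $f\in H^\omega$ with
\[
\liminf_{n\to\infty}\frac{\|f-U_nf\|}{\omega(1/n)(\log n)^d}>0\,?
\]
The proof of Theorem~\ref{thm:proj} uses that the frequencies of $R$ lie on a half-line, and we do
not know a substitute that would yield the full power of the logarithm.
\end{question}

\end{document}
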